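\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
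\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{Multiplier ideals and modules beyond toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newton polyhedron formula for multiplier ideals on toric varieties is
extended, in every characteristic, to varieties, boundaries and ideals which
need not admit a torus action. For graded klt pairs we determine exactly when
it holds. Multiplier modules and test ideals are included.
\end{abstract}

\maketitle

\section{Introduction and results}
This note examines how far the formula of Howald \cite{How} and Blickle
\cite{Bli} extends beyond the toric case. In \cite[Theorem 1]{Bli}, $\aa$ is a
monomial ideal on an affine toric variety $X$, and $\Delta$ is an invariant
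$\QQ$-divisor. With signs chosen so that $K_X+\Delta=-\div x^w$, the formula
reads
\[
  \Jj((X,\Delta),\aa^c)=\langle\, x^u \mid u+w\in\Int(c\Newt(\aa))\,\rangle .
\]
Both sides make sense for non-monomial ideals on non-toric varieties once
exponents of monomials are replaced by exponents of leading terms. We give
conditions under which they remain equal, and we prove a converse for graded
data.

\subsection{Multiplier ideals and term orders}
Let $k$ be an algebraically closed field of any characteristic. Let
$X=\Spec R$ be a normal affine variety over $k$ of dimension $n\geq1$, with
function field $K$.

\begin{definition}
A \emph{term order} on $X$ is a homomorphism $\nu$ from $K^*$ onto a totally
ordered group $M\cong\ZZ^n$ such that $\nu(k^*)=0$,
$\nu(f+f')\leq\max\{\nu(f),\nu(f')\}$, and $\nu(R)$ is well ordered. Here
$\nu(I)$ denotes the set of values of the nonzero elements of $I$. Let
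$C\subseteq M_\RR$ be the closed convex cone spanned by $\nu(R)$. We call $\nu$
\emph{toric} if $C$ is rational polyhedral and $\nu(R)=C\cap M$. For a nonzero
ideal $\aa\subseteq R$ put
\[
  P=\Newt(\aa)=\text{closure of }\bigcup_{m\geq1}\tfrac1m\,\nu(\aa^m).
\]
\end{definition}

A toric term order degenerates $X$ to the normal toric variety
$\Spec k[C\cap M]$, see \cite{And,KM}. Examples are the monomial orders on a
polynomial ring and the diagonal order on the cone over a Grassmannian. Let
$L_1,\ldots,L_s$ be the primitive integral linear forms which define the facets
of $C$ and are nonnegative on $C$. For a prime divisor $D$ on $X$ with ideal
$I_D$ put $\lambda_i(D)=\min L_i(\nu(I_D))$, and extend $\lambda_i$ linearly to
$\QQ$-divisors. These numbers describe the limit of $D$ in the degeneration.

Let $\Delta$ be a $\QQ$-divisor, not necessarily effective, with
$K_X+\Delta\sim_\QQ0$. Thus $-r\Delta=\div\Omega$ for some $r\geq1$ and some
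rational $r$-canonical form $\Omega$. Choose $x_1,\ldots,x_n\in K$ whose values
form a basis of $M$, and write
\[
  \delta=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n},\qquad
  \Omega=g\,\delta^{r},\qquad w=\nu(g)/r .
\]
The vector $w$ depends only on $\Delta$ and $\nu$, see Section
\ref{sec.leading}. For a divisorial valuation $v=\ord_E$ put
$v(\Omega)=\ord_E\Omega+r$, so that $A(v)=v(\Omega)/r$ is the log discrepancy.
The \emph{multiplier ideal} is the fractional ideal
\[
  \Jj((X,\Delta),\aa^c)=\{f\in K\mid v(f)+A(v)>c\,v(\aa)
  \text{ for all divisorial $v$ over $X$}\}.
\]
This agrees with the usual definition \cite[Chapter 9]{Laz} whenever a log
resolution exists. We also need the \emph{fractional powers}
\[
  \aa_c=\{f\in R\mid v(f)\geq c\,v(\aa)\text{ for all Rees valuations $v$ of }\aa\}.
\]
For integral $c>0$ this is the integral closure of $\aa^c$.

We say that $\nu$ is \emph{graded} if $R=\bigoplus_{d\geq0}R_d$ with $R_0=k$ and
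there is a homomorphism $\deg\colon M\to\ZZ$ with $\deg\nu(f)=d$ for
$0\neq f\in R_d$. The \emph{data are graded} if in addition $\aa$ and $\Omega$
are homogeneous. Write $\{\Delta\}=\Delta-\floor{\Delta}$.

\begin{theorem}\label{thm.ideal}
Let $\nu$ be a toric term order and $\aa$ a nonzero proper ideal. Suppose that
\begin{enumerate}
\item[(i)] $\nu(\aa_c)=cP\cap M$ for all $c>0$;
\item[(ii)] $\lambda_i(\{\Delta\})<1$ for all $i$;
\item[(iii)] every facet of $P$ which meets $\Int C$ contains a point
$\nu(h)/m$, where $m\geq1$ and $h\in\aa_m$ vanishes on the support of
$\{\Delta\}$.
\end{enumerate}
Then for all $c>0$ one has
\begin{equation}\label{eq.formula}
  \nu\bigl(\Jj((X,\Delta),\aa^c)\bigr)=\{u\in M\mid u+w\in\Int(cP)\},
\end{equation}
and $\Jj((X,\Delta),\aa^c)$ is equal to
\begin{equation}\label{eq.rees}
  \Kk(c)=\{f\mid \div f\geq\floor{\Delta},\ v(f)+A(v)>c\,v(\aa)
  \text{ for all Rees valuations }v\}.
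\end{equation}
Conversely, if the data are graded and \eqref{eq.formula} holds for all $c>0$,
then {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold.
\end{theorem}

Condition (i) forces $P$ to be a rational polyhedron (Lemma \ref{lem.poly}), so
(iii) makes sense. If $\Delta$ is integral, then (i) is the only condition.

The conclusion can be written exactly like the toric formula. For each $u$ with
$u+w\in\Int C$, choose a function $\theta_u$ of value $u$ in the smallest
multiplier ideal that contains such a function. Then, for all $c$ at once,
\[
  \Jj((X,\Delta),\aa^c)=\langle\,\theta_u\mid u+w\in\Int(c\Newt(\aa))\,\rangle .
\]
To recover \cite[Theorem 1]{Bli}, split off any torus factor of $X$ and take a
monomial order. Then (i) is the description of fractional powers of monomial
ideals, $\lambda_i(\{\Delta\})$ is a coefficient of $\{\Delta\}$, and in (iii)
one takes a monomial with exponent in $\Int C$.

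For graded klt pairs no assumption on the term order is needed. In positive
characteristic, read ``klt'' as ``strongly $F$-regular''.

\begin{corollary}\label{cor.klt}
Let $(X,\Delta)$ be klt with $\Delta\geq0$, let $\nu$ be any term order and
$\aa$ a nonzero proper ideal, and suppose that the data are graded. Then
\eqref{eq.formula} holds for all $c>0$ if and only if $w\in\Int C$,
\begin{enumerate}
\item[(i$'$)] $mu\in\nu(\aa_{mc})$ implies $u\in\nu(\aa_c)$, for all $u\in M$,
all integers $m\geq1$ and all $c>0$,
\end{enumerate}
and {\rm(iii)} holds. In that case $\nu$ is toric and $P$ is a rational
polyhedron.
\end{corollary}

In a polynomial ring the theorem shows that multiplier ideals commute with a
Gr\"obner degeneration precisely when fractional powers do.

\begin{corollary}\label{cor.poly}
Let $\aa\subset k[x_1,\ldots,x_n]$ be a nonzero proper homogeneous ideal, and
fix a monomial order. Then $\ini\Jj(\aa^c)=\Jj((\ini\aa)^c)$ for all $c>0$ if
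and only if $\ini(\aa_c)=(\ini\aa)_c$ for all $c>0$.
\end{corollary}

\subsection{Multiplier modules}
The multiplier module $\Jj_\omega(\aa^c)\subseteq\omega_X$ consists of the
rational $n$-forms $\eta$ with $v(\eta)>c\,v(\aa)$ for all divisorial $v$ over
$X$. Put $\nu(f\delta)=\nu(f)$. The case $\Omega=\delta$ of Theorem
\ref{thm.ideal} is the following extension of \cite[Theorem 2]{Bli}, in which
$X$ need not be $\QQ$-Gorenstein.

\begin{theorem}\label{thm.module}
Let $\nu$ be toric and $\aa$ a nonzero proper ideal. If {\rm(i)} holds, then
\[
  \nu(\Jj_\omega(\aa^c))=\Int(cP)\cap M\qquad\text{for all }c>0 .
\]
If $\nu$ is graded and $\aa$ is homogeneous, the converse holds too.
\end{theorem}

\subsection{Test ideals in positive characteristic}
The same conditions govern the test ideals of Hara and Yoshida \cite{HY}, for
every prime $p$.

\begin{theorem}\label{thm.test}
Let $k$ have characteristic $p>0$, let $\nu$ be toric and $\aa$ a nonzero proper
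ideal. If {\rm(i)--(iii)} hold, then
$\tau((X,\Delta),\aa^c)=\Jj((X,\Delta),\aa^c)$ for all $c>0$. Conversely, if the
data are graded and the test ideals satisfy \eqref{eq.formula} for all $c>0$,
then {\rm(i)--(iii)} hold.
\end{theorem}

\subsection{Earlier work}
On toric varieties, Blickle's theorem has been extended to Mather--Jacobian
multiplier ideals by Thompson \cite{Tho} and to toric plurisubharmonic functions
by Seo \cite{Seo}. For pure difference binomial ideals there is an algorithm of
Shibuta \cite{Shi}. Closest to the direct half of our theorems is the work of
Henriques and Varbaro \cite{HV}. They compute test and multiplier ideals for a
class of ideals in polynomial rings which contains the monomial and the
determinantal ideals, using symbolic powers of primes and a polynomial with
squarefree leading term. Here $X$ may be singular, there is a boundary, and the
Rees valuations need not come from symbolic powers. We know of no earlier
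converse.

Several of the tools are borrowed. The set $P$ is a Newton--Okounkov region
\cite{KK}. Bounding singularities by those of an initial ideal is a standard
method \cite{dFEM}. The compatibility of the Frobenius trace with leading terms
is an idea of Knutson \cite{Knu}, see also \cite{KV}. For the relation between
multiplier modules and extended Rees algebras compare \cite{Aji}. The finite
generation step in Corollary \ref{cor.klt} is an analogue of a theorem of Liu,
Xu and Zhuang \cite{LXZ}, and it uses Diophantine approximation in the manner of
\cite{CL}.

\section{Setup}
\subsection{Leading terms}\label{sec.leading}
Identify $M$ with $\ZZ^n$ using the basis $\nu(x_i)$, and set $\nu(0)=-\infty$.
The valuation $-\nu$ has rational rank $n$, so its residue field is $k$ by
Abhyankar's inequality. Hence each $f\in K^*$ has a unique leading term
$\ini f=\kappa x^{\nu(f)}$, with $\kappa\in k^*$ and $\nu(f-\ini f)<\nu(f)$.

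Because $\nu(R)$ is well ordered, we have $\nu(R)\geq0$, and the only elements
of $R$ of value $0$ are the nonzero constants. For the same reason the division
algorithm terminates in every fractional ideal. In particular, two nested
fractional ideals with the same values are equal.

Suppose that $k$ has characteristic $p$, and let $q=p^e$. The monomials $x^a$
with $0\leq a_i<q$ have distinct values modulo $qM$, so they form a basis of $K$
over $K^q$. For $f=\sum f_a^qx^a$ put $\Phi^e(f)=f_0$. Then
$f\delta\mapsto\Phi^e(f)\delta$ is the trace of Frobenius. The summands of $f$
have distinct values, and therefore
\begin{equation}\label{eq.trace}
  \nu(f)=qu,\ u\in M\quad\Longrightarrow\quad\nu(\Phi^e(f))=u .
\end{equation}
This does not use the well ordering.

In characteristic zero we use \emph{monomial models}. Given finitely many
nonzero functions and forms, take a smooth projective model $Y$ of $K$ on which
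their divisors, together with those of the $x_i$, have simple normal crossing
support. Let $y$ be the center of $-\nu$, and let $z_1,z_2,\ldots$ be local
equations of the components through $y$. Each $x_i$ is a unit at $y$ times a
Laurent monomial in the $z_j$, and units have value $0$. So there are $n$ such
components, $y$ is a closed point, and the values $\nu(z_j)<0$ form a basis of
$M$. Logarithmic differentiation shows that $\delta$ is a unit times
$\bigwedge dz_j/z_j$.

\begin{lemma}\label{lem.form}
If the values of $y_1,\ldots,y_n\in K$ form a basis of $M$, then
$\bigwedge dy_j/y_j=h\delta$ with $\nu(h)=0$.
\end{lemma}
\begin{proof}
In characteristic zero both forms are units times $\bigwedge dz_j/z_j$ on a
monomial model. In characteristic $p$, the expansion above with $q=p$ shows that
$(x_i/y_j)\,\partial y_j/\partial x_i$ is the $i$-th coordinate of $\nu(y_j)$
plus a term of negative value. So the determinant $h$ has leading term $\pm1$.
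\end{proof}

This lemma and the equality $R^*=k^*$ show that $w$ is well defined.

\subsection{Multiplier and test ideals}
For $c\geq0$ abbreviate $\Jj(c)=\Jj((X,\Delta),\aa^c)$ and
$\tau(c)=\tau((X,\Delta),\aa^c)$. The test ideal for non-effective $\Delta$ is
defined by the rule that adding $\div h$ to $\Delta$ multiplies it by $h$. Let
$\Ii(c)$ stand for $\Jj(c)$ in characteristic zero and for $\tau(c)$ in
characteristic $p$. We use three standard facts.

\smallskip\noindent(T1) In characteristic $p$, for each $c$ there is a nonzero
ideal of $R$ whose nonzero elements $d$ all satisfy
\[
  \tau(c)=\sum_{e\geq0}\Phi^e\bigl(d\,g^{-\floor{q/r}}\aa^{\ceil{cq}}\bigr).
\]
Consequently the inclusion $\subseteq$ holds for every nonzero $d\in R$. This is
the description by test elements in \cite[Lemma 2.1]{HT} and
\cite[Section 3]{BSTZ}. Indeed, the maps $F^e_*R(\ceil{(q-1)\Delta})\to R$ are
the $\Phi^e(h\,\cdot\,)$ with $\div h\geq-\frac{q-1}{r}\div g$, and factors
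independent of $q$ can be absorbed into $d$.

\smallskip\noindent(T2) One has $\Ii(c)\subseteq\Jj(c)\subseteq\Kk(c)$, and
$\Ii(0)$ agrees with $\Oo_X(-\floor\Delta)$ in codimension one; see
\cite{Tak,HY} for test ideals. The $\Ii(c)$ are homogeneous for every grading
for which $\aa$ and $\Omega$ are.

\smallskip\noindent(T3) There is an integer $N\geq1$ such that $\Ii(c)$ is
constant on each interval $[j/N,(j+1)/N)$, $j\geq0$. In characteristic zero this
is read off from a log resolution. In characteristic $p$ it follows from the
discreteness and rationality of $F$-jumping numbers \cite{ST}, together with
Skoda's theorem $\tau(c)=\aa\,\tau(c-1)$ for $c\gg0$ \cite{HT,BSTZ}.

\smallskip
We fix $N$ as in (T3), so divisible that $N/v(\aa)$ and $NA(v)/v(\aa)$ are
integers for all Rees valuations $v$.

\subsection{Newton polyhedra}
The set $P$ is closed and convex, and $P+C=P\subseteq C$. For $\xi\in C$ and
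$u\in\nu(R)$ put
\[
  \phi(\xi)=\sup\bigl(\{0\}\cup\{c>0\mid\xi\in cP\}\bigr),\qquad
  \psi(u)=\sup\{c\geq0\mid u\in\nu(\aa_c)\}.
\]
The function $\phi$ is concave, homogeneous and positive on $\Int C$. For $c>0$
we have
\[
  cP=\{\xi\in C\mid\phi(\xi)\geq c\},\qquad
  \Int(cP)=\{\xi\in\Int C\mid\phi(\xi)>c\}.
\]
The normalization of the Rees algebra is finite, so there is $0\neq d_0\in R$
with
\begin{equation}\label{eq.d0}
  d_0\,\aa_c\subseteq\aa^{\ceil c}\qquad\text{for all }c\geq0 .
\end{equation}
Applying this to high powers of an element gives $\psi\leq\phi$. For toric
$\nu$, condition (i) says that $\psi=\phi$ on $C\cap M$.

If $0\notin P$, then $\phi$ is finite and $N\psi$ is integer valued. For proper
$\aa$ we have $0\notin P$ under (i), because $1\notin\aa_1$. We also have
$0\notin P$ for graded data, because $\deg\geq1$ on $P$.

\begin{lemma}\label{lem.poly}
Suppose that $C$ is rational polyhedral, that $0\notin P$, and that $N\phi$ is
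integer valued on $(w'+M)\cap\Int C$ for some $w'\in M_\QQ$. Then $\phi$ is the
minimum of finitely many linear forms $\ell$, each with $N\ell(M)\subseteq\ZZ$
and $N\ell(w')\in\ZZ$.
\end{lemma}
\begin{proof}
Let $\xi\in\Int C$ be a point where $\phi$ is differentiable, with differential
$\ell_\xi$. Then $\ell_\xi\geq\phi\geq0$ on $C$ and $\ell_\xi(\xi)=\phi(\xi)$.
By homogeneity, $\phi-\ell_\xi$ tends to $0$ along any sequence of points at
bounded distance from $m\xi$, as $m\to\infty$. Take such a sequence $\xi_m$ in
$w'+M$, and also $\xi_m+u$ for $u\in M$. Subtracting gives $N\ell_\xi(u)\in\ZZ$,
and then the first sequence gives $N\ell_\xi(w')\in\ZZ$.

Thus the $N\ell_\xi$ lie in the semigroup of integral forms nonnegative on $C$.
This semigroup is finitely generated, so finitely many of the $N\ell_\xi$
generate the same semigroup ideal as all of them. The minimum of these finitely
many $\ell_\xi$ equals $\phi$ at all points of differentiability, hence on
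$\Int C$. Equality on $C$ follows because each $cP$ is the closure of its
interior.
\end{proof}

We always discard redundant forms $\ell$. The remaining ones correspond to the
facets of $P$ which meet $\Int C$.

We will also use Khovanskii's approximation theorem \cite[Theorem 1.6]{KK}. Let
$\Gamma$ be a semigroup which generates a lattice $\Lambda$ as a group. Let $C'$
be a closed strongly convex cone which, apart from $0$, lies in the interior of
the cone spanned by $\Gamma$. Then $\Gamma$ contains all but finitely many
points of $C'\cap\Lambda$.

\subsection{Divisors}
The next lemma takes the place of the toric formulas for $\div x^u$ and $K_X$.

\begin{lemma}\label{lem.div}
Let $\nu$ be toric, and let $L=L_i$ and $\lambda=\lambda_i$.
\begin{enumerate}
\item[(a)] If a nonzero fractional ideal $I$ agrees with $\Oo_X(-D)$ in
codimension one, then $\min L(\nu(I))=\lambda(D)$. In particular
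$\lambda(\div f)=L(\nu(f))$ for $f\in K^*$.
\item[(b)] One has $\lambda(\div\delta)=-1$. Hence $\lambda(\Delta)=1-L(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the multiplicative set of all nonzero $h\in R$ with
$L(\nu(h))=0$. We begin with an observation. Suppose that an $R$-module has
generators $\gamma_1,\ldots,\gamma_m$ and relations
\begin{equation}\label{eq.det}
  h_i\gamma_i=\sum_j a_{ij}\gamma_j,\qquad h_i\in\Sigma,\quad
  \nu(a_{ij})+u_j<\nu(h_i)+u_i,
\end{equation}
for some $a_{ij}\in R$ and $u_1,\ldots,u_m\in M$. The determinant of this system
has the same leading term as $\prod h_i$. So it lies in $\Sigma$, and it kills
the module.

(a) Let $I\subseteq R$ be a nonzero ideal, and let $f\in I$ minimize $L\circ\nu$.
Choose $\gamma_i\in I$ whose values $u_i$ generate the semigroup ideal $\nu(I)$.
Since $L(u_i-\nu(f))\geq0$, adding a suitable lattice point of the facet moves
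$u_i-\nu(f)$ into $C$. So there are $h_i\in\Sigma$ and $b_i\in R$ with
$\nu(h_i\gamma_i-b_if)<\nu(h_i\gamma_i)$. Dividing this difference by the
$\gamma_j$ gives relations \eqref{eq.det} in $I/(f)$. Therefore $f$ generates
$\Sigma^{-1}I$.

Thus $\Sigma^{-1}R$ is a principal ideal domain. The function $L\circ\nu$ is
nonnegative on it and so vanishes on its units. For any nonzero fractional ideal
$I$, the number $\min L(\nu(I))$ is the value of $L\circ\nu$ on a generator of
$\Sigma^{-1}I$. Factoring this generator into primes proves (a).

(b) Choose $y_1,\ldots,y_{n-1}\in\Sigma$ and $y_n\in R$ whose values form a basis
of $M$, so that $L(\nu(y_n))=1$. Choose $f_1,\ldots,f_m\in R$ whose values $u_i$
generate $\nu(R)$. They generate $R$ as a $k$-algebra. For each $i$ there are a
monomial $h_i$ in $y_1,\ldots,y_{n-1}$ and a monomial $b_i$ in $y_1,\ldots,y_n$
with $\nu(h_if_i)=\nu(b_i)$. The division algorithm gives
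\[
  h_if_i=\kappa_ib_i+F_i(f_1,\ldots,f_m),
\]
where $\kappa_i\in k$ and every monomial of the polynomial $F_i$ has value less
than $\nu(h_if_i)$. Differentiating gives relations \eqref{eq.det} among the
generators $df_i$ of the module of K\"ahler differentials of $R$ over
$k[y_1,\ldots,y_n]$. Hence the $dy_j$ generate the differentials of
$\Sigma^{-1}R$ over $k$.

It follows that every component $D$ of $\div(dy_1\wedge\cdots\wedge dy_n)$ has
$I_D\cap\Sigma\neq\emptyset$, that is, $\lambda(D)=0$. By (a) and Lemma
\ref{lem.form} we get
$0=L(\nu(y_1\cdots y_n))+\lambda(\div\delta)=1+\lambda(\div\delta)$.
\end{proof}

\subsection{The extended Rees algebra}\label{sec.rees}
Assume $0\notin P$. Put $\aa_c=R$ for $c\leq0$ and
\[
  \wt R=\bigoplus_{j\in\ZZ}\aa_{j/N}\,t^j,\qquad \wt X=\Spec\wt R .
\]
This is the normalization of $R[\aa t^N,t^{-1}]$, see \cite[Section 10.5]{HS}.
Let $\wt\Omega=g\,(\delta\wedge dt/t)^r$ and $\wt\Delta=-\frac1r\div\wt\Omega$.

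A divisorial valuation $v=\ord_E$ over $X$ gives the valuation
\begin{equation}\label{eq.vtilde}
  \wt v\Bigl(\sum f_jt^j\Bigr)=\min_j\bigl(Nv(f_j)-j\,v(\aa)\bigr)
\end{equation}
over $\wt X$. It is monomial with respect to $E$ and $t^{-1}$, so its log
discrepancy for $(\wt X,\wt\Delta)$ is $NA(v)$. The components $E_v$ of
$\{t^{-1}=0\}$ correspond to the Rees valuations, with
$\ord_{E_v}=\wt v/v(\aa)$. Hence $\wt\Delta$ is the closure of
$\Delta\times\mathbb G_m$ plus the integral divisor
$\sum\bigl(1-NA(v)/v(\aa)\bigr)E_v$.

Order $\wt M=M\oplus\ZZ$ by setting $(u,j)<(u',j')$ if $u<u'$, or if $u=u'$ and
$j>j'$. Then $\wt\nu(\sum f_jt^j)=\max_j(\nu(f_j),j)$ is a term order on $\wt X$.
The vector of $\wt\Delta$ is $\wt w=(w,0)$, and
\[
  \wt\nu(\wt R)=\{(u,j)\mid u\in\nu(R),\ j\leq N\psi(u)\},\qquad
  \wt C=\{(\xi,\rho)\mid\xi\in C,\ \rho\leq N\phi(\xi)\}.
\]
When Lemma \ref{lem.poly} applies, $\wt C$ is rational polyhedral. Each form
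$\ell$ then gives an \emph{upper facet} of $\wt C$, whose primitive form is
$N\ell(\xi)-\rho$.

\section{Proofs of the theorems}
\subsection{The formula}
One inclusion in \eqref{eq.formula} requires none of the conditions.

\begin{lemma}\label{lem.int}
Let $\nu$ be any term order and $\aa$ any nonzero ideal, possibly $R$. If
$u\in M$ and $u+w\in\Int(cP)$, then $u\in\nu(\Ii(c))$.
\end{lemma}
\begin{proof}
Suppose first that $k$ has characteristic $p$, and take $d$ as in (T1). The
semigroup $\{(\nu(f),j)\mid j\geq0,\ 0\neq f\in\aa^j\}$ generates $M\oplus\ZZ$,
and $(u+w,c)$ is interior to its cone. The lattice point
\[
  \bigl(qu+\floor{q/r}\nu(g)-\nu(d),\ \ceil{cq}\bigr)
\]
stays at bounded distance from $q(u+w,c)$. By Khovanskii's theorem it lies in
the semigroup for $q\gg0$. So some element of
$d\,g^{-\floor{q/r}}\aa^{\ceil{cq}}$ has value $qu$, and \eqref{eq.trace} gives
the claim.

Now let $k$ have characteristic zero. Increasing $c$ slightly, we may assume it
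rational. For some $m$ with $cm\in\ZZ$ and $r\mid m$, there are finitely many
$h_i\in g^{-m/r}\aa^{cm}$ such that $u$ is interior to the convex hull of the
$\nu(h_i)/m$. Let $V$ be the space of rational $n$-forms $\eta$ with
$v(\eta)>\frac1m\min_iv(h_i)$ for all divisorial valuations $v$ of $K$. If
$f\delta\in V$, then $f\in\Jj(c)$. So it suffices to show that $u\in\nu(V)$.

Take a smooth projective model $Y$ on which $\sum h_i\Oo_Y=\Oo_Y(mD)$ for a
$\QQ$-divisor $D$ with simple normal crossing support. Then
$V=H^0(Y,\omega_Y(\ceil D))$. In particular $V$ has a finite basis
$\eta_1,\ldots,\eta_b$ with distinct values. The divisor $D$ is big, since the
$h_i/h_1$ include $n$ functions with independent values. So we can choose
\begin{itemize}
\item a nonzero form $\eta_0$ and an integer $j_0\geq0$ with
$\div\eta_0+j_0D\geq0$;
\item finitely many pairs $(f,j)$ with $j\geq0$ and $\div f+jD\geq0$, including
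the $(h_i,m)$, such that the $(\nu(f),j)$ generate the group $M\oplus\ZZ$.
\end{itemize}
The point $(u,1)$ is interior to the cone spanned by these $(\nu(f),j)$. Replace
$Y$ by a higher model which is monomial for all the chosen functions and forms,
and pull back $D$. This does not change $V$.

Spread these data out over a finitely generated $\ZZ$-algebra, and pass to a
general geometric closed fiber $(Y',y',D')$. There the $z_j$ are still
coordinates at $y'$, the units involved are still units, and the inequalities of
divisors persist. By generic base change, $\eta_1,\ldots,\eta_b$ reduce to a
basis of $V'=H^0(Y',\omega_{Y'}(\ceil{D'}))$. For a nonzero power series
$\sum\kappa_az^a$ at $y'$, let $\nu'$ be the maximum of $\sum a_j\nu(z_j)$ over
all $a$ with $\kappa_a\neq0$. It exists because all $\nu(z_j)<0$. This defines
$\nu'$ on $k(Y')^*$, and on forms by giving $\bigwedge dz_j/z_j$ the value $0$.
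All the chosen functions and forms keep their values.

By Khovanskii's theorem, for $q\gg0$ some product $f$ of the chosen functions
satisfies $\div f+(q-j_0)D'\geq0$ and $\nu'(f\eta_0)=qu$. The form $f\eta_0$ is a
section of $\omega_{Y'}(q\ceil{D'})$. Its trace therefore lies in $V'$, and has
value $u$ by \eqref{eq.trace}. Thus $u\in\nu'(V')=\nu(V)$.
\end{proof}

We record a consequence. Suppose that $\aa$ is proper and $\Delta\geq0$, so that
$\Ii(c)\subseteq\Kk(c)\subseteq R$. If $u\in M$ and $u+w\in\Int C$, then letting
$c$ increase to $\phi(u+w)$ gives
\begin{equation}\label{eq.psi}
  u\in\nu(R)\quad\text{and}\quad
  \psi(u)\geq\phi(u+w)-\max_{v\text{ Rees}}A(v)/v(\aa).
\end{equation}

\begin{proof}[Proof of the direct half of Theorems \ref{thm.ideal}--\ref{thm.test}]
Assume (i)--(iii). By (i), Lemma \ref{lem.poly} applies with $w'=0$, and
$\wt\nu$ is toric. Let $0\neq f\in\Kk(c)$. We claim that $\nu(f)+w\in\Int(cP)$.

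First, Lemma \ref{lem.div} and (ii) give
\[
  L_i(\nu(f)+w)\geq\lambda_i(\floor\Delta)+1-\lambda_i(\Delta)
  =1-\lambda_i(\{\Delta\})>0
\]
for all $i$. Hence $\nu(f)+w\in\Int C$.

Next put $j=\floor{Nc}$. For each Rees valuation the integer
$N(v(f)+A(v))/v(\aa)$ exceeds $j$. By Section \ref{sec.rees} it follows that
$\div(ft^j)\geq\floor{\wt\Delta}$. Let $\wt L=N\ell-\rho$ define an upper facet,
and let $\wt\lambda$ be the associated function on divisors of $\wt X$.
Condition (iii) provides an element $ht^{Nm}\in\wt R$ which vanishes on the
support of $\{\wt\Delta\}$ and has its value on this facet. Therefore
$\wt\lambda(\{\wt\Delta\})=0$. Lemma \ref{lem.div}, applied on $\wt X$, now gives
\[
  N\ell(\nu(f)+w)-j\geq\wt\lambda(\floor{\wt\Delta})+1-\wt\lambda(\wt\Delta)=1 .
\]
So $\ell(\nu(f)+w)\geq(j+1)/N>c$ for every $\ell$. This proves the claim.

By the claim and Lemma \ref{lem.int}, the nested fractional ideals
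$\Ii(c)\subseteq\Jj(c)\subseteq\Kk(c)$ all have the right hand side of
\eqref{eq.formula} as their set of values. Hence they are equal.
\end{proof}

\subsection{Gaps in a value semigroup}
For the converse we must produce elements of $\wt R$ with values on the boundary
of $\wt C$, without knowing that $\wt\nu(\wt R)$ is finitely generated. We do
this by duality. The results of this subsection will be applied to $\wt X$, but
we omit the tildes.

So let $n\geq2$, let $\nu$ be graded, and suppose that $C$ is rational
polyhedral with $\deg>0$ on $C\setminus\{0\}$. Choose the $x_i$ homogeneous, so
that $\delta$ has degree $0$. For a subset $G\subseteq M$ of a translate of $C$
put $H_G(\zeta)=\sum_{u\in G}\zeta^{\deg u}$. If $W$ is a nonzero finitely
generated homogeneous module of rational functions or of rational $n$-forms, its
Hilbert series is $H_W=H_{\nu(W)}$.

Call $G$ \emph{thin} if it has $o(m^{n-1})$ points of degree at most $m$. Suppose
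that $G\neq\emptyset$ and that $H_G$ is a rational function whose denominator is
a product of factors $1-\zeta^a$. Then we write $\dim G\geq0$ for the order of
the pole at $\zeta=1$. The number of points of degree at most $m$ grows like
$m^{\dim G}$, so $G$ is thin if and only if $\dim G\leq n-2$.

Write $R$ as a quotient of a graded polynomial ring $Q$, and put
$E^i(W)=\Ext_Q^{\dim Q-n+i}(W,\omega_Q)$. A free resolution over $Q$ gives
\begin{equation}\label{eq.dual}
  (-1)^nH_W(1/\zeta)=H_{\Hom(W,\omega_R)}(\zeta)+\sum_{i>0}(-1)^iH_{E^i(W)}(\zeta).
\end{equation}
Here $\omega_R$ is the module of $n$-forms regular in codimension one. For $i>0$
the module $E^i(W)$ is supported where $W$ is not Cohen--Macaulay, so it has
dimension at most $n-2$. The combinatorial counterpart of \eqref{eq.dual} is
\begin{equation}\label{eq.recip}
  (-1)^nH_{(\Int C-w')\cap M}(1/\zeta)=H_{(C+w')\cap M}(\zeta),\qquad w'\in M_\QQ .
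\end{equation}
It follows from Stanley's multivariate reciprocity theorem \cite{Sta}, applied
to a lattice containing $M$ and $w'$, by separating the cosets of $M$.

\begin{proposition}\label{prop.gaps}
If the set of gaps $G=(C\cap M)\setminus\nu(R)$ is thin, then it is empty.
\end{proposition}
\begin{proof}
We first show that $\nu(\omega_R)=\Int C\cap M$. Lemma \ref{lem.int}, with
$\Omega=\delta$ and $\aa=R$, gives the inclusion $\supseteq$. Let
$Z=\nu(\omega_R)\setminus\Int C$. Apply \eqref{eq.dual} to $W=R$ and
\eqref{eq.recip} to $w'=0$. Since $H_R=H_{C\cap M}-H_G$ and $G$ is thin, we find
that $H_Z$ has a pole of order at most $n-2$. So $Z$ is thin. If $u\in Z$, then
$L(u)\leq0$ for the form $L$ of some facet $F$ of $C$. But then $Z$ contains
$u+(F\cap\nu(R))$, which is not thin. Hence $Z=\emptyset$.

Let $S=k[C\cap M]$. We have just seen that the leading terms of $\omega_R$ span
$\omega_S=k[\Int C\cap M]$. This is a maximal Cohen--Macaulay $S$-module, by the
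theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}.

Suppose that $G\neq\emptyset$. We claim that $\omega_R$ is Cohen--Macaulay at
every homogeneous prime $\pp\neq0$ with $d=\dim R/\pp\geq\dim G$. Let
$\qq\subset S$ be the ideal generated by the leading terms of $\pp$. Then
$S/\qq$ is spanned by the monomials with exponent in
$G\cup(\nu(R)\setminus\nu(\pp))$, so $\dim S/\qq\leq d$. As $S$ is Noetherian,
there are homogeneous $f_1,\ldots,f_m\in\pp$ whose leading terms generate $\qq$.

Filter the Koszul cochain complex $K^\bullet(f_1,\ldots,f_m;\omega_R)$ by giving
$\eta\,e_I$ the value $\nu(\eta)-\sum_{i\in I}\nu(f_i)$. The associated graded
complex is $K^\bullet(\ini f_1,\ldots,\ini f_m;\omega_S)$. Its $i$-th cohomology
vanishes for $i<n-d$, since $\qq$ has height at least $n-d$. In each internal
degree the complexes are finite dimensional, so the same vanishing holds for the
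first complex. Thus $\pp$ contains an $\omega_R$-regular sequence of length
$n-d=\dim R_\pp$. This proves the claim.

By the claim, the modules $E^i(\omega_R)$ with $i>0$ have dimension less than
$\dim G$, and they vanish if $\dim G=0$. On the other hand
$\Hom(\omega_R,\omega_R)=R$, so \eqref{eq.dual} and \eqref{eq.recip} give
\[
  H_G=H_{C\cap M}-H_R=\sum_{i>0}(-1)^iH_{E^i(\omega_R)} .
\]
This is a contradiction.
\end{proof}

\subsection{The converse}
\begin{proof}[Proof of the converse half of Theorems \ref{thm.ideal}--\ref{thm.test}]
Let $\nu$ be toric and let the data be graded. If \eqref{eq.formula} holds for
$\Jj(c)$, then it holds for $\Ii(c)$, by Lemma \ref{lem.int} and (T2). So in all
cases we may assume that
\begin{equation}\label{eq.hyp}
  \nu(\Ii(c))=\{u\in M\mid u+w\in\Int C,\ \phi(u+w)>c\}\qquad\text{for all }c>0 .
\end{equation}

\emph{Step 1: condition {\rm(ii)} and polyhedrality.}
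By (T3) and \eqref{eq.hyp} we have $\nu(\Ii(0))+w\subseteq\Int C$. Lemma
\ref{lem.div} and (T2) give
\[
  \lambda_i(\floor\Delta)=\min L_i(\nu(\Ii(0)))>-L_i(w)=\lambda_i(\Delta)-1,
\]
which is (ii). If $u+w\in\Int C$, then by \eqref{eq.hyp} the ideal $\Ii(c)$
jumps at $c=\phi(u+w)$. So $N\phi(u+w)\in\ZZ$, and Lemma \ref{lem.poly} applies
with $w'=w$. In particular $\wt C$ is rational polyhedral.

Put $\deg(u,j)=b\deg u-j$, where the integer $b$ is so large that this is
positive on $\wt C\setminus\{0\}$. This grades $\wt R$ and $\wt\nu$. The
previous subsection now applies to $\wt X$, which has dimension $n+1$.

\emph{Step 2: the formula holds on $\wt X$.}
Let $W=\bigoplus W_jt^j$ be the multiplier ideal, respectively the test ideal,
of the pair $(\wt X,\wt\Delta)$. We claim that $W_j\subseteq\Ii(\max\{j,0\}/N)$.
In characteristic zero this follows for $j\geq0$ by testing with the valuations
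\eqref{eq.vtilde}, and for $j<0$ by restricting to $X\times\mathbb G_m$. In
characteristic $p$, the trace on $\wt X$ sends $ft^i$ to $\Phi^e(f)t^{i/q}$ if
$q\mid i$ and to $0$ otherwise. So (T1) on $\wt X$ gives
\[
  W_j\subseteq\sum_{e\geq0}\Phi^e\bigl(d\,g^{-\floor{q/r}}\aa_{jq/N}\bigr)
\]
for every nonzero $d\in R$. The claim follows from \eqref{eq.d0} and (T1) on
$X$.

The claim and \eqref{eq.hyp} give the inclusion $\subseteq$ in
\begin{equation}\label{eq.W}
  \wt\nu(W)=(\Int\wt C-\wt w)\cap\wt M .
\end{equation}
The other inclusion is Lemma \ref{lem.int} for the unit ideal of $\wt R$.

\emph{Step 3: the upper facets.}
By (T2), the module $W'=\Hom(W,\omega_{\wt R})$ consists of the top forms $\eta$
with $\div\eta+\floor{\wt\Delta}\geq0$. For nonzero $\eta_1,\ldots,\eta_r\in W'$
we therefore have
\begin{equation}\label{eq.prod}
  \div(\eta_1\cdots\eta_r/\wt\Omega)\geq r\{\wt\Delta\}\geq0 .
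\end{equation}
So this quotient lies in $\wt R$, and its value is
$\sum_i(\wt\nu(\eta_i)-\wt w)$. Taking all $\eta_i$ equal shows that
$\wt\nu(W')\subseteq(\wt C+\wt w)\cap\wt M$. By \eqref{eq.dual},
\eqref{eq.recip} and \eqref{eq.W}, the difference of these two sets is thin.

Let $F$ be an upper facet, with form $N\ell-\rho$. Let $\Lambda$ be the rank $n$
lattice of points of $\wt M$ in the span of $F$. Since $N\ell(w)\in\ZZ$, the
points of $\wt M-\wt w$ in that span form a coset $\Lambda'$ of $\Lambda$. By
thinness, the set $T=F\cap(\wt\nu(W')-\wt w)$ has density one in
$F\cap\Lambda'$. In particular $T$ meets every nonempty open subcone of $F$, and
$T-T=\Lambda$.

Choose $\eta\in W'$, homogeneous in $t$, with $\wt\nu(\eta)-\wt w$ in the
relative interior of $F$. Then $(\eta^r/\wt\Omega)^N=ht^{Nm}$ with $m\geq1$,
$h\in\aa_m$ and $\ell(\nu(h))=m$. By \eqref{eq.prod}, $h$ vanishes on the
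support of $\{\Delta\}$. This proves (iii).

Moreover, the semigroup $F\cap\wt\nu(\wt R)$ contains all sums of $r$ elements
of $T$. So it generates the group $\Lambda$ and spans the closed cone $F$. By
Khovanskii's theorem it has density one in $F\cap\Lambda$. Projecting all upper
facets to $M$, we conclude that $\psi(u)=\phi(u)$ for all but $o(m^n)$ of the
points $u\in C\cap M$ of degree at most $m$.

\emph{Step 4: condition {\rm(i)}.}
It remains to bound $\phi-\psi$ at the exceptional points. By Lemma
\ref{lem.div}, for each $i$ there is $g_i\in K^*$ with $\div g_i\geq\div\delta$
and $L_i(\nu(g_i))=-1$. The divisor $\Delta_i=-\div(\delta/g_i)$ is effective,
and its vector $w_i=-\nu(g_i)$ satisfies $L_i(w_i)=1$. Let
$\beta=\max_{i,j}|L_j(w_i)|$.

Suppose that $u\in C\cap M$ has $L_j(u)\leq\beta$ for at most one $j$. Then
$u+w_i\in\Int C$ for some $i$. Apply \eqref{eq.psi} to $\Delta_i$. Since $\phi$
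is piecewise linear, $\phi(u)-\psi(u)$ is bounded by a constant independent of
$u$. The remaining points of degree at most $m$ lie near two distinct facet
hyperplanes. There are $O(m^{n-2})$ of them, and at each one
$\phi-\psi\leq\phi=O(m)$. Together with Step 3 this gives
\[
  \sum_{u\in C\cap M,\ \deg u\leq m}N\bigl(\phi(u)-\psi(u)\bigr)
  =o(m^n)+O(m^{n-1}).
\]
The left hand side counts the gaps $(u,j)$ of $\wt\nu(\wt R)$ with
$\deg u\leq m$. So the set of gaps is thin, and by Proposition \ref{prop.gaps}
it is empty. As $N\phi$ is integer valued on $C\cap M$, this says that
$\psi=\phi$, which is (i).
\end{proof}

\subsection{The corollaries}
\begin{proof}[Proof of Corollary \ref{cor.klt}]
Since $1\in\Jj(c)$ for small $c$, formula \eqref{eq.formula} implies
$w\in\Int C$. So we may assume $w\in\Int C$. By Theorem \ref{thm.ideal} it then
suffices to show that $\nu$ is toric, that (ii) holds, and that (i) is
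equivalent to (i$'$). For this we use only $\Delta\geq0$ and $w\in\Int C$.

Fix a norm on $M_\RR$. By \eqref{eq.psi} there is $0<\epsilon<1/2$ such that
every lattice point within $\epsilon$ of $C$ lies in $\nu(R)$. In particular
$\nu(R)=C\cap M$. By Dirichlet's theorem there is a bound $T$ such that every
unit vector has a multiple, by an integer between $1$ and $T$, which is within
$\epsilon$ of $M$. Let $u\in\nu(R)$ with $|u|>T$, and let $u'$ be a lattice
point obtained in this way from $u/|u|$. Both $u'$ and $u-u'$ are within
$\epsilon$ of $C$, so they lie in $\nu(R)$. Moreover $|u'|\leq T+1$ and
$|u-u'|<|u|-1/2$. Hence $\nu(R)$ is generated by its elements of norm at most
$T+1$, and $\nu$ is toric.

Lemma \ref{lem.div} gives
$\lambda_i(\{\Delta\})\leq\lambda_i(\Delta)=1-L_i(w)<1$, which is (ii). Clearly
(i) implies (i$'$). Conversely, \eqref{eq.psi} gives a constant $b$ with
$\psi\geq\phi-b$ on $C\cap M$. Then (i$'$) yields
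$\psi(u)\geq\psi(mu)/m\geq\phi(u)-b/m$ for all $m$, so $\psi=\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.poly}]
Let $P_0=\Newt(\ini\aa)\subseteq P$. Under the first condition, Howald's formula
and Lemma \ref{lem.int} show that every lattice point of $\Int(cP)$ lies in
$cP_0$, for all $c$. Under the second, $\nu(\aa^m)\subseteq mP_0$ for all $m$.
In both cases $P=P_0$. Given this equality, the two conditions are
\eqref{eq.formula} and (i) for $\Delta=0$.
\end{proof}

\section{Examples and a question}
Conditions (i)--(iii) can often be checked without computing any powers of
$\aa$. One needs a divisor $B$ which plays the part of the toric boundary. Write
$A_B$ for the log discrepancy of $(X,B)$.

\begin{proposition}\label{prop.crit}
Let $\nu$ be any term order and $\aa$ a nonzero proper ideal, and suppose that
$\Delta\geq0$ and $w\in\Int C$. Let $B\geq0$ be a $\QQ$-divisor with
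$K_X+B\sim_\QQ0$ whose vector is $0$. If $A_B\leq0$ on all Rees valuations of
$\aa$ and on all components of $\Delta$, then $\nu$ is toric and
{\rm(i)--(iii)} hold.
\end{proposition}
\begin{proof}
The proof of Corollary \ref{cor.klt} shows that $\nu$ is toric and that (ii)
holds. For small rational $\epsilon>0$, the effective divisor
$\epsilon\Delta+(1-\epsilon)B$ has vector $\epsilon w$. Its log discrepancy at a
Rees valuation $v$ is at most $\epsilon A(v)$. Applying \eqref{eq.psi} to this
divisor and letting $\epsilon\to0$ gives (i).

For (iii), choose a lattice point $u\in\Int C$ and an integer $m$ such that
$u/m$ lies on the given facet. Apply Lemma \ref{lem.int} to $(X,B)$ with $c$
slightly less than $m$. We obtain $h$ with $\nu(h)=u$, $\div h\geq\floor B$ and
$v(h)\geq m\,v(\aa)$ for all Rees valuations. This $h$ is as required.
\end{proof}

Such ideals exist in abundance. Let $v_1,\ldots,v_b$ be any divisorial
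valuations over $X$ with $A_B(v_i)\leq0$, let $e_1,\ldots,e_b$ be positive
integers, and put $\bb_c=\{f\in R\mid v_i(f)\geq ce_i\text{ for all }i\}$.
Define $P$, $\phi$ and $\psi$ using these ideals in place of the powers of
$\aa$. Every point of $\Int P$ is interior to $\frac1m\Newt(\bb_m)$ for some
$m$. So Lemma \ref{lem.int}, applied to $\bb_m$ and
$\epsilon\Delta+(1-\epsilon)B$, again gives $\psi=\phi$. By the proof of Lemma
\ref{lem.poly} and the division algorithm, $\bigoplus_{m\geq0}\bb_m$ is finitely
generated. Hence for sufficiently divisible $m$ the Rees valuations of $\bb_m$
are among the $v_i$.

For instance, let $K_X\sim0$ and $\Delta=0$, and let $\nu$ be toric. This covers
affine space and the cones over Grassmannians. By Lemma \ref{lem.div} we have
$L_i(w)=1$ for all $i$, so $w\in\Int C\cap M$. \emph{Every} $f\in R$ with
$\nu(f)=w$ gives a divisor $B=\div f$ as in the proposition. The formula
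therefore holds, for multiplier and test ideals alike, for every ideal whose
Rees valuations satisfy $v(f)\geq A(v)$. On affine space $f$ may be any
polynomial with leading monomial $x_1\cdots x_n$, as in \cite{Knu,HV}. The
choice $f=x_1\cdots x_n$ gives back the monomial ideals. For $f=xyz-x^3-y^3$,
with the lexicographic order in which $z$ is largest, one may use all weighted
blowups with respect to the two analytic branches of $f$ along the $z$-axis.

It is not enough to require (i) for integers $c$. The ideal
$\aa=(x(x+y))\subset k[x,y]$, with $x>y$, satisfies (i) for all integers but not
for $c=1/2$. Correspondingly $\Jj(\aa^{1/2})=k[x,y]$, whereas
\eqref{eq.formula} would give the initial ideal $(x)$.

Without the klt hypothesis of Corollary \ref{cor.klt}, the formula does not
force $\nu$ to be toric. Let the characteristic be different from $2$, let
$\iota$ exchange $y_i$ and $y_{i+3}$ for $i=1,2,3$, and let
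$R=k[y_1,\ldots,y_6]^\iota$. Order monomials by a linear form $\gamma$ with
positive, rationally independent coefficients. Then
\[
  C=\{\xi\in\RR_{\geq0}^6\mid\gamma(\xi)\geq\gamma(\iota\xi)\}
\]
has an irrational facet. For $\aa=R_{\geq2}$ one has $\aa_c=R_{\geq2c}$, so
$P=\{\xi\in C\mid\deg\xi\geq2\}$. An element of $\Jj_\omega(\aa^c)$ has the form
$F\bigwedge dy_i/y_i$, where $F$ is anti-invariant, is divisible by
$y_1\cdots y_6$, and has only terms of degree greater than $2c$. Its value thus
lies in $\Int(cP)$. By Lemma \ref{lem.int}, the formula of Theorem
\ref{thm.module} holds for all $c$.

One question remains. The direct half of Theorem \ref{thm.ideal} needs no
grading, but the converse is proved only for graded data, because it rests on
the duality \eqref{eq.dual} of Hilbert series. We do not know whether it holds
for every toric term order and every ideal.

\end{document}
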